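# Vertically rigid functions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function $f:\mathbb R^n\to\mathbb R$ is *vertically rigid* if the graph of $cf$ is isometric to the graph of $f$ for every $c>0$. Balka and Elekes classified the continuous vertically rigid functions for $n\le2$ and asked for a classification when $n\ge3$. We give one for every $n$, assuming only that $f$ is of Baire class one and that the isometries exist for uncountably many $c$. We also determine exactly which sets of factors $c$ force continuous functions to be rigid in all dimensions.

## 1. Introduction

Let $\Gamma_f\subset\mathbb R^{n+1}$ be the graph of $f:\mathbb R^n\to\mathbb R$, with the Euclidean distance, and put
$$R(f)=\{c>0:\ \Gamma_{cf}\text{ is isometric to }\Gamma_f\}.$$
Following Cain, Clark and Rose [3], we call $f$ *vertically rigid* if $R(f)=(0,\infty)$.

### Previous results

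* For $n=1$, Balka and Elekes [1] proved Janković's conjecture: a continuous $f$ with $R(f)$ uncountable is of the form $a+bx$ or $a+be^{kx}$. Richter [6] showed that it suffices for $R(f)$ to generate a dense subgroup of $(0,\infty)$.
* For $n=2$, Balka and Elekes [2] proved the following. If $f$ is continuous and $R(f)\cap(r,\infty)$ is uncountable for every $r$, then after a rotation $f$ is of the form $a+bx+dy$, $a+s(y)e^{kx}$ or $a+be^{kx}+dy$.
* For discontinuous functions of one variable, [1] gives a Borel counterexample, and classification results when all the isometries are translations.

The paper [2] asks about $n\ge3$ (Problem 1.5), weaker regularity (Question 7.1) and smaller sets of factors (Question 7.2). The Baire class one case was left open even for $n=1$ [1, Question 7.1]. I know of no later progress on these questions.

### New results

**Theorem A.** *Let $n\ge1$ and let $f:\mathbb R^n\to\mathbb R$ be of Baire class one, that is, a pointwise limit of continuous functions. The following are equivalent.*

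1. *$R(f)$ is uncountable.*
2. *$f$ is vertically rigid.*
3. *Either $f$ is affine, or there are Cartesian coordinates $(r,x,y)\in\mathbb R\times\mathbb R^l\times\mathbb R^m$ on $\mathbb R^n$, with $l,m\ge0$, in which*
$$f(r,x,y)=a+e^{kr}\,s\big(e^{r\Omega}x\big)+\langle b,y\rangle. \tag{1}$$
*Here $a\in\mathbb R$, $k\ne0$, $b\in\mathbb R^m$, $\Omega$ is a skew-symmetric $l\times l$ matrix, and $s:\mathbb R^l\to\mathbb R$ is of Baire class one.*

The origin of the coordinates may be moved. In (1), $f$ is continuous exactly when $s$ is. For $n\le2$ we have $\Omega=0$, and we recover the lists of [1] and [2] under weaker hypotheses. For $n\ge3$ the twist $e^{r\Omega}$ gives new examples, such as $e^r(x_1\cos r+x_2\sin r)$. The theorem fails for Baire class two (Section 6).

**Theorem B.** *For $C\subset(0,\infty)$ the following are equivalent.*

1. *For every $n$, every continuous $f:\mathbb R^n\to\mathbb R$ with $C\subset R(f)$ is vertically rigid.*
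2. *There is no $\delta\ge0$ for which $\{c^{-2}+\delta:c\in C\}$ lies in a finitely generated multiplicative subgroup of $(0,\infty)$.*

**Corollary C.** *If $f:\mathbb R^n\to\mathbb R$ is continuous and $\Gamma_{pf}$ is isometric to $\Gamma_f$ for infinitely many primes $p$, then $f$ is affine or of the form (1).*

The proof in [2] is a case analysis of the set of chord directions of the graph. Our proof of Theorem A instead studies the closure of the group of affine symmetries of the graph. It does not use the earlier classifications.

## 2. Preliminaries

Put $N=n+1$. Let $\mathbf e$ be the last basis vector of $\mathbb R^N$, and set
$$z(p)=\langle p,\mathbf e\rangle,\qquad E=\mathbf e\mathbf e^T,\qquad D_t=\exp(tE).$$
Thus $D_t\Gamma_f=\Gamma_{e^tf}$. Every isometry between subsets of $\mathbb R^N$ extends to an isometry of $\mathbb R^N$.

We use *Baire's theorem*: a Baire class one function on a Polish space has a dense set of points of continuity [5, §24]. Precomposition with a continuous map preserves Baire class one.

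Let $L(f)$ be the linear subspace $\{v:\Gamma_f+\mathbb Rv=\Gamma_f\}$. The next lemma plays the role of [2, Lemma 2.1].

**Lemma 1.** *Let $f(x,y)=g(x)+\langle b,y\rangle$ on an orthogonal sum $X\oplus Y$, and let $\theta(c)=(c^{-2}+|b|^2)^{-1/2}$. Then*
$$\theta(c)/\theta(1)\in R(\theta(1)g)\ \Longrightarrow\ c\in R(f).$$
*The converse holds if $L(g)=0$.*

*Proof.* Choose orthonormal coordinates on $Y\times\mathbb R$ whose last member is
$$z'=\frac{z-c\langle b,y\rangle}{\sqrt{1+c^2|b|^2}}.$$
The equation of $\Gamma_{cf}$ becomes $z'=\theta(c)g(x)$. So $\Gamma_{cf}$ is isometric to the cylinder $\Gamma_{\theta(c)g}\times Y$, which gives the implication.

If $L(g)=0$, then $Y$ is exactly the space of directions along which these cylinders are invariant. An isometry between two of them therefore preserves the direction $Y$ and induces an isometry of the cross-sections. ∎

**Proof of (3)⇒(2)⇒(1) in Theorem A.** Affine functions are rigid. The function $g(r,x)=e^{kr}s(e^{r\Omega}x)$ satisfies
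$$g(r+t,e^{-t\Omega}x)=e^{kt}g(r,x). \tag{2}$$
So all its multiples are rigid, and Lemma 1 shows that the function (1) is rigid. The implication (2)⇒(1) is trivial. ∎

Identity (2) also gives a test that we use for counterexamples.

**Observation 2.** *If $f$ is affine or of the form (1), with $s$ arbitrary, then through every point there passes an injective continuous curve $\mathbb R\to\mathbb R^n$ along which $f$ is continuous and monotone.*

## 3. Affine groups containing many stretches

**Proposition 3.** *Let $G$ be a closed subgroup of the affine group of $\mathbb R^N$, with identity component $G^\circ$. Suppose that for uncountably many $t$ there is $g_t\in G$ whose linear part lies in $O(N)D_t$.*

*Then there are a unit vector $u$, an affine function $\zeta(p)=\langle p,u\rangle+\mathrm{const}$ and a linear subspace $V\perp u$ with the following properties, where $W=V\oplus\mathbb Ru$.*

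* **(a)** *$\mathbf e\in W$, and the linear parts of the elements of $G^\circ$ preserve $W$.*
* **(b)** *$G^\circ$ contains the shear $p\mapsto p+\zeta(p)v$ for every $v\in V$.*
* **(c)** *$G^\circ$ contains a one-parameter group $(\gamma_t)$ that satisfies $\zeta\circ\gamma_t=e^t\zeta$ and acts by isometries on $\mathbb R^N/W\cong W^\perp$.*
* **(d)** *Either $G^\circ$ preserves the hyperplane $\{\zeta=0\}$, or there is an affine function $\alpha\not\equiv0$, constant in the direction $u$, such that $G^\circ$ contains $p\mapsto p+t\alpha(p)u$ for all $t$.*

*Proof.* By the closed subgroup theorem, $G$ is a Lie group. Its Lie algebra $\mathfrak g$ consists of affine vector fields $p\mapsto Ap+\beta$. We write these as $(A,\beta)$ and identify them with the matrices $\left(\begin{smallmatrix}A&\beta\\0&0\end{smallmatrix}\right)$. Let $\mathfrak h$ be the Lie algebra of their linear parts $A$. Put $\mathfrak h_t=D_t\mathfrak hD_{-t}$, and let $\mathfrak o$ be the space of skew-symmetric matrices.

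**Step 1: $E\in\mathfrak h_t+\mathfrak o$ for uncountably many $t$.**

Let $A_g$ be the linear part of $g$, and put $q(g)=A_g^TA_g$. Since $q(gh)=A_h^Tq(g)A_h$, the map $q$ has constant rank on $G$. Hence it maps a suitable neighbourhood of $g$ onto an embedded submanifold whose tangent space at $q(g)$ is
$$\{A^Tq(g)+q(g)A:\ A\in\mathfrak h\}.$$

All but countably many points of the set $\{(t,g_t)\}\subset\mathbb R\times G$ are non-isolated in that set. At such a point there are $t_j\to t$ with $t_j\ne t$ and $g_{t_j}\to g_t$. As $q(g_t)=D_{2t}$, the limit
$$\lim_j\frac{D_{2t_j}-D_{2t}}{t_j-t}=2D_tED_t$$
lies in the above tangent space for $g=g_t$. So $2D_tED_t=A^TD_{2t}+D_{2t}A$ for some $A\in\mathfrak h$. This says that the symmetric part of $D_tAD_{-t}$ is $E$.

**Step 2: $E\in\mathfrak h_t+\mathfrak o$ for all $t$, and there are $h(t)$ such that $Q(t)=D_th(t)$ is orthogonal.** Here $h(t)$ is to lie in the connected Lie subgroup $H\subset GL_N(\mathbb R)$ with Lie algebra $\mathfrak h$.

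The space $\mathfrak h_t+\mathfrak o$ has a finite spanning family depending analytically on $t$. Let $\rho$ be its maximal dimension, and let $J$ be the open set of $t$ where this dimension is attained. Adjoin $E$ to the spanning family. By Step 1, all minors of size $\rho+1$ of the enlarged family vanish for uncountably many $t$, hence identically. Thus $E\in\mathfrak h_t+\mathfrak o$ for all $t\in J$.

Let $I$ be a component of $J$, and let $t_0\in I$. A solvable smooth linear system of constant rank has a smooth solution. So there is a smooth map $A:I\to\mathfrak h$ with $E+D_tA(t)D_{-t}\in\mathfrak o$. Solve $h'=A(t)h$ with $h(t_0)=\mathrm{Id}$. Then $h(t)\in H$, and $Q(t)=D_th(t)D_{-t_0}$ satisfies
$$Q'=\big(E+D_tA(t)D_{-t}\big)Q,\qquad Q(t_0)=\mathrm{Id}.$$
Hence $Q(t)$ is orthogonal. Since $H$ normalizes $\mathfrak h$,
$$\mathfrak h_t=Q(t)\,\mathfrak h_{t_0}\,Q(t)^{-1}\qquad(t\in I). \tag{3}$$

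Suppose $I$ has a finite endpoint $t_1$. By (3) and compactness of $O(N)$, the space $\mathfrak h_{t_1}$ is orthogonally conjugate to $\mathfrak h_{t_0}$. Orthogonal conjugation preserves $\mathfrak o$, so $t_1\in J$, a contradiction. Thus $I=\mathbb R$, and we take $t_0=0$.

**Step 3: the vector $u$.**

Choose $t_j\to-\infty$ such that $Q(t_j)$ converges, say to $Q_\infty$. Put
$$u=Q_\infty^{-1}\mathbf e,\qquad U=uu^T=Q_\infty^{-1}EQ_\infty .$$
By Step 2 and (3), $Q(t)^{-1}EQ(t)\in\mathfrak h+\mathfrak o$ for all $t$. Therefore $U\in\mathfrak h+\mathfrak o$.

Conjugation by $D_t$ acts diagonally on each exterior power of the space of matrices, with eigenvalues $e^{\nu t}$, $\nu\in\mathbb Z$. As $t\to-\infty$, the Plücker line of $\mathfrak h_t$ converges to the line spanned by the nonzero component with smallest $\nu$. So $\mathfrak h_t$ converges in the Grassmannian to a subspace invariant under all these conjugations. By (3), this limit is $Q_\infty\mathfrak hQ_\infty^{-1}$. Differentiating gives $[U,\mathfrak h]\subset\mathfrak h$.

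The operator $\operatorname{ad}U$ is diagonalizable, and its kernel consists of the matrices that are block diagonal for $u^\perp\oplus\mathbb Ru$. Hence $\mathfrak h$ contains the block diagonal part of each of its elements. Applying this to an element of $\mathfrak h\cap(U+\mathfrak o)$, we find $B$ with
$$U+B\in\mathfrak h,\qquad B\in\mathfrak o,\qquad Bu=0.$$

**Step 4: a grading of $\mathfrak g$.**

Choose $\xi=(U+B,\beta_0)\in\mathfrak g$. After moving the origin in the direction $u$, which does not change linear parts, we may assume $\beta_0\perp u$. With this origin put $\zeta(p)=\langle p,u\rangle$.

The matrices $(U,0)$ and $(B,\beta_0)$ commute. All eigenvalues of $(B,\beta_0)$, and hence of $\operatorname{ad}(B,\beta_0)$, have real part zero. On the space of all affine fields, $\operatorname{ad}(U,0)$ is diagonalizable, with the following eigenspaces:

* eigenvalue $1$: the fields $\alpha(p)u$, with $\alpha$ affine and constant in the direction $u$;
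* eigenvalue $0$: the fields $(A,\beta)$, with $A$ block diagonal and $\beta\perp u$;
* eigenvalue $-1$: the fields $\zeta(p)v$, that is $(vu^T,0)$, with $v\perp u$.

Consequently the eigenspace for $\nu\in\{1,0,-1\}$ is the sum of the generalized eigenspaces of $\operatorname{ad}\xi$ whose eigenvalues have real part $\nu$. Since $\mathfrak g$ is invariant under $\operatorname{ad}\xi$, it is the sum of its intersections with these three spaces:
$$\mathfrak g=\mathfrak g_1\oplus\mathfrak g_0\oplus\mathfrak g_{-1}.$$

Define $V=\{v\perp u:(vu^T,0)\in\mathfrak g\}$. Exponentiating gives (b). A nonzero element of $\mathfrak g_1$ gives the second alternative in (d). If $\mathfrak g_1=0$, then all fields in $\mathfrak g$ are tangent to $\{\zeta=0\}$, which gives the first.

**Step 5: proof of (a) and (c).**

Let $(A,\beta)\in\mathfrak g_0$, with $Au=\mu u$, and let $v\in V$. Then
$$[(A,\beta),(vu^T,0)]=\big((Av-\mu v)u^T,0\big).$$
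So $AV\subset V$, and hence $AW\subset W$. The linear parts of the elements of $\mathfrak g_{\pm1}$ have range in $W$. Thus $W$ is invariant under $\mathfrak h$, and therefore under $H$, which is the group of linear parts of $G^\circ$.

Put $w_j=h(t_j)u\in W$. Then $D_{t_j}w_j=Q(t_j)u\to\mathbf e$. In particular, the projections of the $w_j$ to $\mathbf e^\perp$ tend to $0$. If $\mathbf e\notin W$, this projection is injective on $W$, so $w_j\to0$. Since $t_j\to-\infty$, this gives $D_{t_j}w_j\to0$, a contradiction. This proves (a).

Finally, let $\gamma_t=\exp(t\xi)$. The derivative of $\zeta$ along $\xi$ is $\zeta$, so $\zeta\circ\gamma_t=e^t\zeta$. As $U$ has range in $W$, the skew-symmetric matrix $B$ preserves $W$, and $U+B$ induces the skew-symmetric map $B|_{W^\perp}$ on $\mathbb R^N/W$. This proves (c). ∎

## 4. Proof of Theorem A

It remains to prove (1)⇒(3). Let $f$ be of Baire class one, with $R(f)$ uncountable. Write $\Gamma=\Gamma_f$ and $F=\overline\Gamma$.

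Let $G_\Gamma$ be the group of invertible affine maps carrying $\Gamma$ onto itself, and let $G$ be its closure in the affine group. Then $G$ preserves $F$. The subgroup $\Delta=G_\Gamma\cap G^\circ$ is dense in $G^\circ$, because $G^\circ$ is open in $G$.

If $e^t\in R(f)$, there is an isometry $\iota$ with $\iota\circ D_t\in G_\Gamma$. So Proposition 3 applies to $G$, and we use its notation.

Call $p=(x,f(x))$ *regular* if $f$ is continuous at $x$. By Baire's theorem, the regular points project onto a dense subset of $\mathbb R^n$. Moreover,
$$F\cap(p+\mathbb R\mathbf e)=\{p\}\qquad\text{for every regular }p. \tag{4}$$

**Step 1: $G^\circ$ preserves $\{\zeta=0\}$, and $\langle u,\mathbf e\rangle\ne0$.**

Suppose the second alternative in (d) holds. If $p\in F$ and $\alpha(p)\neq0$, then $p+\mathbb Ru\subset F$. All points of this line but one have $\zeta\ne0$. So (b) and the closedness of $F$ give $p+W\subset F$. Since $\mathbf e\in W$, it follows from (4) that
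$$\alpha=0\ \text{ on }F\cap(p+W)\qquad\text{for every regular }p. \tag{5}$$

In particular, $\{\alpha=0\}$ contains all regular points. It is therefore a non-vertical hyperplane, and the regular points are dense in it. This hyperplane is parallel to $u$, so $\zeta$ is not constant on it. Hence some regular $p$ has $\zeta(p)\ne0$. By (b), $p+V\subset F$, and by (5), $\alpha$ vanishes on $p+V$. Thus $\alpha$ is constant in all directions of $V+\mathbb Ru=W$, including $\mathbf e$. This makes the hyperplane vertical, a contradiction. So the first alternative in (d) holds.

If $\langle u,\mathbf e\rangle=0$, then $\mathbf e\in V$ and $\{\zeta=0\}$ is vertical. Some regular $p$ then has $\zeta(p)\ne0$, and $p+V\subset F$ contradicts (4).

**Step 2: coordinates.**

Put $X=W^\perp$ and $Y=W\cap\mathbf e^\perp$, so that $\mathbb R^n=X\oplus Y$ orthogonally. Since $u\in W$ and $\langle u,\mathbf e\rangle\ne0$, the function $\zeta$ is a nonzero multiple of
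$$w=z-a-\langle b,y\rangle$$
for some $a\in\mathbb R$ and $b\in Y$. In the affine coordinates $(x,y,w)\in X\times Y\times\mathbb R$, the set $\Gamma$ is the graph of
$$\varphi(x,y)=f(x,y)-a-\langle b,y\rangle .$$

By (a) and Step 1, every $g\in G^\circ$ has the form
$$g(x,y,w)=\big(\sigma_gx,\ \rho_g(x,y,w),\ \chi(g)w\big).$$
Here $\sigma$ and $\chi$ are continuous homomorphisms from $G^\circ$ to the affine group of $X$ and to $(0,\infty)$, respectively. For fixed $g,x,w$, the affine map $y\mapsto\rho_g(x,y,w)$ is injective, hence a bijection of $Y$. By (b), $G^\circ$ contains all the shears
$$\tau_\eta(x,y,w)=(x,y+w\eta,w),\qquad\eta\in Y.$$

We do not yet know that $G^\circ$ preserves $\Gamma$. The next two steps establish this.

**Step 3: $\varphi$ does not depend on $y$.**

Fix $x\in X$, and define a Baire class one function on $G^\circ\times Y$ by
$$\Phi(g,y)=\varphi(\sigma_gx,y)/\chi(g).$$
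Let $(g_0,y_0)$ be a point of continuity of $\Phi$, and put $\lambda=\Phi(g_0,y_0)$. Every $d\in\Delta$ preserves $\Gamma$, so
$$\varphi(x,y)=w\iff\Phi\big(d,\rho_d(x,y,w)\big)=w. \tag{6}$$
In particular, for $d\in\Delta$ every value of $\Phi(d,\cdot)$ is a value of $\varphi(x,\cdot)$.

We claim that for every $y\in Y$ and $w\ne0$ there are $d_j\in\Delta$ with
$$\Phi\big(d_j,\rho_{d_j}(x,y,w)\big)\to\lambda. \tag{7}$$
Since $w\ne0$, there is a shear $\tau=\tau_\eta$ such that the middle coordinate of $g_0\tau(x,y,w)$ is $y_0$. Take $d_j\in\Delta$ with $d_j\to g_0\tau$. Then $y_j=\rho_{d_j}(x,y,w)$ tends to $y_0$. As $\sigma_\tau=\mathrm{id}$ and $\chi(\tau)=1$, we get
$$\Phi(d_j,y_j)=\Phi(d_j\tau^{-1},y_j)\to\lambda,$$
which proves (7).

If $w=\varphi(x,y)\ne0$, then (6) and (7) give $w=\lambda$. So $\varphi(x,\cdot)$ takes values in $\{0,\lambda\}$, and so does $\Phi(d,\cdot)$ for every $d\in\Delta$.

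Suppose that $\lambda\ne0$ and $\varphi(x,y)=0$ for some $y$. Apply (7) to this $y$ with $w=\lambda$. By (6), no term of the sequence in (7) equals $\lambda$. So every term is $0$, a contradiction. Hence $\varphi(x,\cdot)\equiv\lambda$.

From now on we write $\varphi(x)$ for $\varphi(x,y)$.

**Step 4: $\varphi\circ\sigma_g=\chi(g)\varphi$ for all $g\in G^\circ$.**

This holds for $g\in\Delta$. So, for fixed $x$, the Baire class one function $\Psi(g)=\varphi(\sigma_gx)/\chi(g)$ is constant on every coset $\Delta g$. Each coset is dense in $G^\circ$, and $\Psi$ has a point of continuity. Hence $\Psi$ is constant, equal to $\varphi(x)$.

**Step 5: the normal form.**

By (c) and Step 4, the maps $\sigma_t=\sigma_{\gamma_t}$ form a one-parameter group of isometries of $X$ with
$$\varphi(\sigma_tx)=e^t\varphi(x). \tag{8}$$
If $\varphi\equiv0$, then $f$ is affine. So suppose $\varphi(x_0)\ne0$ for some $x_0$.

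The generator of $(\sigma_t)$ is a field $x\mapsto Bx+v$ with $B$ skew-symmetric. Since $X=\ker B\oplus\operatorname{im}B$, we may move the origin of $X$ so that $Bv=0$. Then $\sigma_tx=e^{tB}x+tv$.

Suppose $v=0$. By compactness of the orthogonal group, there are $t_j\to+\infty$ with $\sigma_{t_j}\to\mathrm{id}$. Let $Z$ be the closure of the orbit of $x_0$. Every nonempty relatively open subset of $Z$ contains some $\sigma_tx_0$, and hence contains $\sigma_{t+t_j}x_0$ for large $j$. By (8), $\varphi$ is unbounded on that subset. So $\varphi|_Z$ has no point of continuity, contrary to Baire's theorem.

Thus $v\neq0$. Put $k=1/|v|$, and write the points of $X$ as $(r,x')$, where $r$ is the coordinate along $v/|v|$ and $x'\perp v$. Then $\sigma_t(r,x')=(r+t/k,\,e^{tB}x')$, and (8) gives
$$\varphi(r,x')=e^{kr}\varphi\big(0,e^{-krB}x'\big).$$
This is (1), with $s=\varphi(0,\cdot)$ and $\Omega=-kB|_{v^\perp}$. ∎

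## 5. Proof of Theorem B

### Two lemmas

Say that a unit vector $u$ *splits* a closed convex cone $M\subset\mathbb R^N$ if
$$M=(M\cap u^\perp)+[0,\infty)u.$$
Equivalently, $u\in M$, and every $p\in M$ satisfies $\langle p,u\rangle\ge0$ and $p-\langle p,u\rangle u\in M$. The same vectors split $M$ and its dual cone $M^*$.

Distinct splitting vectors $u,u'$ are orthogonal. Indeed, let $t=\langle u,u'\rangle\in[0,1)$. Projecting $u'$ to $u^\perp$ and then to $u'^\perp$ gives $t^2u'-tu\in M$. Its inner product with $u$ is $t^3-t$, which is nonnegative only if $t=0$. In particular, there are at most $N$ splitting vectors.

**Lemma 4.** *Let $K$ be a closed convex cone with $\mathbf e\in K$ and $K\cap-K=\{0\}$. If $D_tK$ is an orthogonal image of $K$ for infinitely many $t$, then $\mathbf e$ splits $K$.*

*Proof.* Let $T$ be the set of these $t$. We first show that $T$ is unbounded.

The group $\operatorname{Aut}K=\{A\in GL_N(\mathbb R):AK=K\}$ is closed. Hence $Z=O(N)\operatorname{Aut}K$ is closed in $GL_N(\mathbb R)$. As a closed orbit of an analytic action of the Lie group $O(N)\times\operatorname{Aut}K$, it is a closed real analytic submanifold. We have $T=\{t:D_t\in Z\}$. By the identity theorem, either $T$ has no finite accumulation point or $T=\mathbb R$. In both cases the infinite set $T$ is unbounded.

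So we can choose $t_j$ tending to $+\infty$ or to $-\infty$, and orthogonal matrices $Q_j\to Q$, with $D_{t_j}K=Q_jK$. Any limit of points $p_j\in Q_jK$ lies in $QK$.

*Case $t_j\to+\infty$.* We have $\mathbf e\in QK$. If some $p\in K$ had $z(p)<0$, then $e^{-t_j}D_{t_j}p\to z(p)\mathbf e$ would give $-\mathbf e\in QK$, which is impossible. So $z\ge0$ on $K$.

Fix $j$ with $t=t_j>0$. Since $D_tp=p+(e^t-1)z(p)\mathbf e$, we have $Q_jK=D_tK\subset K$. An isometry of a compact metric space into itself is onto. Applying this to the intersection of $K$ with the unit ball gives $D_tK=K$. Hence, for $p\in K$,
$$p-z(p)\mathbf e=\lim_{i\to\infty}(D_{-t})^ip\in K.$$
So $\mathbf e$ splits $K$.

*Case $t_j\to-\infty$.* The dual cone $M=K^*$ has nonempty interior, lies in $\{z\ge0\}$, and satisfies $D_{-t_j}M=Q_jM$. Put $M_0=M\cap\mathbf e^\perp$. We claim that
$$QM=M_0+[0,\infty)\mathbf e. \tag{9}$$

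For $p\in M$, the points $D_{t_j}Q_jp$ lie in $M$ and converge to the projection of $Qp$ to $\mathbf e^\perp$. Also $z(Qp)=\lim z(Q_jp)\ge0$. This proves "$\subset$". Conversely, $M_0\subset Q_jM$ for all $j$, so $M_0\subset QM$. Taking $p\in M$ with $z(p)>0$, the limit $e^{t_j}D_{-t_j}p\to z(p)\mathbf e$ shows that $\mathbf e\in QM$. This proves (9). In particular, $M_0$ spans $\mathbf e^\perp$.

Let $u$ split $M$. If $z(u)>0$, then every $p\in M_0$ satisfies
$$0\le z\big(p-\langle p,u\rangle u\big)=-\langle p,u\rangle z(u)\le0.$$
So $u\perp M_0$, and $u=\mathbf e$. If instead $z(u)=0$, then $u$ splits $M_0$, and hence splits $QM$ by (9). Also $\mathbf e$ splits $QM$.

If $\mathbf e$ did not split $M$, the congruent cone $QM$ would therefore have more splitting vectors than $M$, which is impossible. So $\mathbf e$ splits $M$, and hence $K$. ∎

**Lemma 5** (known). *Every closed subgroup $S$ of $\operatorname{Isom}(\mathbb R^n)$ is compactly generated.*

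*Proof.* We use [4, Proposition B.1]: a closed group of isometries of a Euclidean space that preserves no proper affine subspace acts cocompactly.

Let $A$ be a nonempty $S$-invariant affine subspace of least dimension. The action of $S$ on $A$ is proper, so its image in $\operatorname{Isom}(A)$ is closed. By the quoted result, the action is cocompact. A locally compact group acting properly and cocompactly by isometries on a Euclidean space is compactly generated, by the Švarc–Milnor lemma. ∎

### Proof of (2)⇒(1)

Let $f$ be continuous and not vertically rigid. We must find $\delta\ge0$ such that $\{c^{-2}+\delta:c\in R(f)\}$ lies in a finitely generated group.

**First suppose $L(f)=0$.** We show that $R(f)$ itself lies in a finitely generated group. By Theorem A, $R(f)$ is countable, and we may assume it is infinite. In place of the direction set of [1, 2], we use the cone
$$K=\{(v,h)\in\mathbb R^n\times\mathbb R:\ f(x+\lambda v)\le f(x)+\lambda h\ \text{ for all }x\in\mathbb R^n,\ \lambda\ge0\}.$$
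It is closed and convex, contains $\mathbf e$, and satisfies $K\cap-K=L(f)=0$.

The complement of $\Gamma_f$ has two components. The cone $K$ consists of the vectors all of whose positive multiples translate the upper component into itself. The lower component gives $-K$ in the same way. The cone of $e^tf$ is $D_tK$. So the linear part of an isometry from $\Gamma_{e^tf}$ onto $\Gamma_f$ maps $D_tK$ onto $K$ or $-K$. By Lemma 4, $\mathbf e$ splits $K$. In particular, $D_tK=K$ for all $t$.

For each $c\in R(f)$, choose an isometry $\iota_c$ with $\iota_c(\Gamma_{cf})=\Gamma_f$. Its linear part maps $\mathbb R\mathbf e$ to a line spanned by a splitting vector of $K$. This divides $R(f)$ into at most $N$ classes. If $c$ and $c'$ are in the same class, then $\iota_{c'}^{-1}\iota_c$ has the form $(x,z)\mapsto(\sigma x,\pm z+\beta)$ with $\sigma\in\operatorname{Isom}(\mathbb R^n)$. Therefore
$$c'\,f\circ\sigma=\pm cf+\beta. \tag{10}$$

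Let $S$ be the set of isometries $\sigma$ of $\mathbb R^n$ such that $f\circ\sigma=\lambda_\sigma f+\beta_\sigma$ for some constants $\lambda_\sigma,\beta_\sigma$. Since $f$ is continuous and nonconstant, $S$ is a closed subgroup, and $\chi(\sigma)=|\lambda_\sigma|$ is a continuous homomorphism $S\to(0,\infty)$.

The image of $\chi$ lies in the countable set $R(f)$. So $\chi$ is trivial on the identity component of the Lie group $S$, and hence is locally constant. It maps the compact generating set given by Lemma 5 to a finite set. Thus $\chi(S)$ is finitely generated. By (10), $R(f)$ lies in at most $N$ cosets of $\chi(S)$, and so in a finitely generated group.

**Now let $L(f)$ be arbitrary.** This subspace does not contain $\mathbf e$. So it is the graph of a linear function $y\mapsto\langle b,y\rangle$ on a subspace $Y\subset\mathbb R^n$, with $b\in Y$. On $Y^\perp\oplus Y$ we then have $f(x,y)=g(x)+\langle b,y\rangle$, where $g$ is continuous and $L(g)=0$.

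By Lemma 1, $\theta(1)g$ is not vertically rigid, and $\theta(c)/\theta(1)\in R(\theta(1)g)$ for all $c\in R(f)$. By the first case, these ratios lie in a finitely generated group. With $\delta=|b|^2$, so do the numbers
$$c^{-2}+\delta=(1+\delta)\big(\theta(c)/\theta(1)\big)^{-2}.\qquad∎$$

### Proof of (1)⇒(2)

Suppose that $\{c^{-2}+\delta:c\in C\}$ lies in a finitely generated group, and put $\theta(c)=(c^{-2}+\delta)^{-1/2}$. The ratios $\theta(c)/\theta(1)$, $c\in C$, lie in the group generated by some $\mu_1,\dots,\mu_l>0$, with $l\ge1$. Using products as in [2, Remark 7.3], define
$$g(x)=\prod_{i=1}^l\mu_i^{x_i}\sin^2(\pi x_i),\qquad f(x,y)=g(x)+\sqrt\delta\,y. \tag{11}$$
Translation by the $i$-th basis vector multiplies $g$ by $\mu_i$. So $C\subset R(f)$ by Lemma 1.

Each factor of $g$ is analytic, positive on $(0,1)$ and zero at $0$ and $1$. Hence $g$ has a strict local maximum, and in particular $L(g)=0$. By Observation 2 and Theorem A, $R(\theta(1)g)$ is countable. Since $\theta$ is injective, Lemma 1 shows that $R(f)$ is countable. So $f$ is not vertically rigid. ∎

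### Proof of Corollary C

Let $C$ be an infinite set of primes. By Theorems A and B, it suffices to verify condition (2) of Theorem B. If that condition fails, some finitely generated subring $\mathcal A\subset\mathbb R$ contains $p^{-2}$, and hence $1/p$, for all $p\in C$.

By the Nullstellensatz, $\mathcal A\otimes\mathbb Q$ has a homomorphism onto a number field. The image of $\mathcal A$ lies in $\mathcal O[1/q]$, where $\mathcal O$ is the ring of integers of that field and $q$ is a positive integer. Since $\mathcal O[1/q]\cap\mathbb Q=\mathbb Z[1/q]$, every $p\in C$ divides $q$. This is impossible. ∎

## 6. Sharpness and the questions of Balka and Elekes

**The twist cannot be removed.** The function $f=e^r(x_1\cos r+x_2\sin r)$ on $\mathbb R^3$ has the form (1). If it had that form with $\Omega=0$ in some coordinates, then $\partial_vf-f$ would be affine for some vector $v$. Writing $v_0$ for the $r$-component of $v$, we have
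$$\partial_{x_1}(\partial_vf-f)=e^r\big((v_0-1)\cos r-v_0\sin r\big).$$
This is not constant for any $v_0$.

**Theorem A fails for Baire class two.** We adapt the Borel example of [1, Theorem 3.1]. Let $P\subset\mathbb R$ be a Cantor set that is linearly independent over $\mathbb Q$ [5, 19.2], and let $T$ be the additive group it generates. Extend a continuous surjection $P\to[0,1]$ to a homomorphism $\psi:T\to\mathbb R$, which is then onto. Put
$$f(t,0,\dots,0)=e^{\psi(t)}\quad(t\in T),\qquad f=0\ \text{ elsewhere on }\mathbb R^n.$$
Translation by $(t,0,\dots,0)$, for $t\in T$, multiplies $f$ by $e^{\psi(t)}$. So $f$ is vertically rigid.

Let $T_j$ be the set of sums of at most $j$ elements of $P\cup-P$. The graph of $\psi|_{T_j}$ is compact. So $f\cdot1_{T_j\times\{0\}}$ is upper semicontinuous, and hence of Baire class one. The pointwise limit $f$ is therefore of Baire class two.

The group $T$ is totally disconnected, because it is a proper subgroup of $\mathbb R$: it omits $p/2$ for $p\in P$. A curve through $0$ along which $f$ is continuous stays locally in $T\times\{0\}$, so it cannot be injective. By Observation 2, $f$ is neither affine nor of the form (1), even with arbitrary $s$. For $n\ge2$, this $f$ is continuous off a line.

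This answers [2, Question 7.1] for the classification holding at every point. Continuity can be relaxed to Baire class one. It can therefore be relaxed to separate continuity on $\mathbb R^2$, which implies Baire class one by Lebesgue's theorem. It cannot be relaxed to Borel, Lebesgue or Baire measurability, or to the existence of a point of continuity.

**Independent factors do not suffice in two variables.** Question 7.2 of [2] asks whether three factors that pairwise generate dense subgroups suffice when $n=2$. Even infinitely many multiplicatively independent factors do not.

Take $\delta>0$ transcendental and $f(x,y)=2^x\sin^2(\pi x)+\sqrt\delta\,y$. This is a case of (11), so $f$ is not vertically rigid. By Lemma 1, $R(f)$ contains the numbers $c_j>0$ defined by
$$c_j^{-2}=4^j+(4^j-1)\delta\qquad(j\ge1),$$
since $\theta(c_j)/\theta(1)=2^{-j}$. The right-hand sides are pairwise non-proportional polynomials of degree one in $\delta$. So the $c_j$ are multiplicatively independent.

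**What is not settled here.** Theorem B treats all dimensions at once; it does not determine the sufficient sets $C$ for one fixed $n\ge2$. We also do not decide whether a measurable vertically rigid function must agree almost everywhere with an affine function or one of the form (1) with $s$ measurable.

## References

[1] R. Balka and M. Elekes, *The structure of rigid functions*, J. Math. Anal. Appl. 345 (2008), 880–888. arXiv:1109.4949.

[2] R. Balka and M. Elekes, *The structure of continuous rigid functions of two variables*, Real Anal. Exchange 35 (2009/10), 139–156. arXiv:1109.4951.

[3] B. Cain, J. Clark and D. Rose, *Vertically rigid functions*, Real Anal. Exchange 31 (2005/06), 515–518.

[4] Y. de Cornulier, R. Tessera and A. Valette, *Isometric group actions on Hilbert spaces: growth of cocycles*, Geom. Funct. Anal. 17 (2007), 770–792. arXiv:math/0509527.

[5] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

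[6] C. Richter, *Continuous rigid functions*, Real Anal. Exchange 35 (2009/10), 343–354.

Numbered statements in [1], [2] and [4] refer to the arXiv versions.
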